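\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\setenumerate{label={\normalfont(\textit{\roman*})},ref={(\roman*)},wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Quadratic units, exponential polynomials, and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that model checking is undecidable for continuous-time linear dynamical systems and for the distributions of continuous-time Markov chains. This holds for one fixed trajectory with rational data and one fixed temporal property, the input being three rational half-spaces. We also show that no algorithm decides whether the zeros of one solution of a linear differential equation with constant rational coefficients separate the zeros of another, or whether a solution vanishes in every short interval. The proof extracts a solution of a Diophantine equation from a long zero-free interval, using elements of bounded norm in a real quadratic field.
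\end{abstract}

\maketitle

\section{Introduction}

Exponential polynomials are the solutions of homogeneous linear differential equations with constant coefficients,
\begin{equation}\label{eq:ode}
 f^{(n)}+a_{n-1}f^{(n-1)}+\dots+a_0f=0.
\end{equation}
We call an exponential polynomial \emph{rational} if it solves such an equation with $a_i\in\QQ$ and has rational initial values at $0$. These data are the form in which it is given to an algorithm. Equivalently, $f(t)=c\cdot x(t)$, where $x(t)=e^{tA}x_0$ is a trajectory of a linear dynamical system and $A,x_0,c$ have rational entries. For instance, $t(2-\cos t-\cos\sqrt2\,t)-1$ is a rational exponential polynomial, and the location of its zeros reflects the rational approximations to $\sqrt2$.

The algorithmic study of such zeros was taken up by Bell, Delvenne, Jungers and Blondel \cite{BDJB}. The \emph{Continuous Skolem Problem} asks whether $f$ has a zero in $[0,\infty)$, and the \emph{Infinite Zeros Problem} asks whether it has one in $[t,\infty)$ for every $t$. Chonev, Ouaknine and Worrell \cite{COW} proved that the existence of a zero in a bounded interval is decidable under Schanuel's conjecture, and that the Infinite Zeros Problem is decidable for $n\leq7$. They also showed that general decision procedures, for algebraic data, would entail new effective results in Diophantine approximation.

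Both problems are instances of \emph{model checking}. Here we are given a trajectory, finitely many half-spaces, and a formula of linear temporal logic, and we ask whether the order in which the trajectory visits the half-spaces satisfies the formula. An important case is the evolution of the distribution of a continuous-time Markov chain. For this case, Guan and Yu \cite{GY} obtained a decision procedure for time-bounded properties, again under Schanuel's conjecture. Without a time bound, the problem inherits the hardness results of \cite{COW}, but its decidability has, to our knowledge, remained open. Our first result settles it.

\begin{alphatheorem}\label{thm:A}
There exist $n\in\NN$, $A\in\QQ^{n\times n}$ and $x_0\in\QQ^n$ such that the following problem about $x(t)=e^{tA}x_0$ is undecidable: given $c_1,c_2,c_3\in\QQ^n$, determine whether there exist $0\leq t_1\leq t_2$ with
\begin{equation}\label{eq:until}
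 c_1\cdot x(t_1)>0,\qquad c_2\cdot x(t)>0\ \text{ for all }t\in[t_1,t_2],\qquad c_3\cdot x(t_2)>0.
\end{equation}
One can take $A$ to be the generator of an irreducible continuous-time Markov chain and $x_0$ to be a probability vector.
\end{alphatheorem}

In temporal notation, \eqref{eq:until} is the formula $\Diamond(p_1\wedge(p_2\mathbin{\mathsf U}p_3))$. The same construction applies to two questions that can be stated without reference to logic. The first concerns the property that appears in Sturm's separation theorem.

\begin{alphatheorem}\label{thm:B}
It is undecidable, given nonzero rational exponential polynomials $f$ and $g$, whether $f$ has a zero strictly between any two distinct nonnegative zeros of $g$.
\end{alphatheorem}

The second is a quantitative form of the Infinite Zeros Problem, and involves only one function.

\begin{alphatheorem}\label{thm:C}
There exists $L\in\NN$ such that it is undecidable, given a rational exponential polynomial $f$, whether $f$ has a zero in $[t,t+t^{1/L}]$ for every $t\geq1$. The same is true with ``every sufficiently large $t$'' in place of ``every $t\geq1$''.
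\end{alphatheorem}

In Theorems \ref{thm:B} and \ref{thm:C} the differential equation can be fixed, so that only the initial values vary.

The closest undecidability results that we know of concern richer classes of objects. Richardson \cite{Ri} and Laczkovich \cite{La} treat functions of one real variable, but use compositions such as $\sin(x\sin x^n)$. Adamczewski and Konieczny \cite[Thm.~B]{AK} treat generalised polynomials, for which the integer part function is available. For discrete-time linear systems, Karimov, Kelmendi, Ouaknine and Worrell \cite{KKOW} prove the undecidability of multiple reachability, where the initial point ranges over a set. Hieronymi and Tychonievich \cite{HT} define multiplication from three independent lattices in the real line, using the full first-order language.

We reduce from Hilbert's tenth problem. The difficulty is to store several arbitrary integers in the state of a fixed system at one moment, and to certify that they are integers. We run several independent rotations by quadratic irrationals. The phase of each approximates a small element of a quadratic ring, whose conjugate is governed by the time that has elapsed. Recovering algebraic numbers from fractional parts, and recognising units by their norms, are techniques used for generalised polynomials by Byszewski and Konieczny \cite{BK1,BK2}. Two further devices replace the integer part function.

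First, we forbid each rotation to enter an interval, except for a very narrow slot at its centre. If the prohibition is respected for long enough, then the rotation must have visited the slot, and its phases nearby in time are known to be extremely close to algebraic integers of controlled size. Second, all phases are measured with a factor of $\pi$, so that only homogeneous equations can be tested. We show that certain ratios are rational by representing them in two different quadratic fields, and then bound their denominators by a norm computation.

The argument needs a zero-free interval, and it does not settle the Continuous Skolem Problem or the Infinite Zeros Problem themselves. It also needs that interval to be short compared with $t$, which leaves the following intermediate problem.

\begin{question}
Is it decidable whether a rational exponential polynomial has a zero in $[t,2t]$ for every $t\geq1$?
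\end{question}

Section \ref{sec:rot} collects the facts about rotations that we need. In Section \ref{sec:con} we attach an exponential polynomial to a Diophantine equation, and in Section \ref{sec:free} we relate its zero-free intervals to the solutions of the equation. Section \ref{sec:mark} provides functions that mark the endpoints of such an interval. In Section \ref{sec:rat} we pass to rational coefficients and prove Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}.

\subsection*{Notation}
We write $\NN=\{1,2,\dots\}$, and $\|x\|$ is the distance from $x$ to $\ZZ$. The conjugate of an element $\zeta$ of a real quadratic field is $\bar\zeta$. The expressions $X\ll Y$ and $X=O(Y)$ are synonymous. Terminating decimals denote exact rational numbers.

\section{Quadratic rotations}\label{sec:rot}

In this section we record two standard facts, the first with explicit constants. Put
\[
 \phi=\frac{1+\sqrt5}{2},\qquad \psi=1+\sqrt2 .
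\]
Each $\alpha\in\{\phi,\psi\}$ is a unit with $\bar\alpha=-1/\alpha$. Let $d_\alpha=\alpha-\bar\alpha$, so that $d_\phi=\sqrt5$ and $d_\psi=\sqrt8$. For integers $m,p$ we have
\begin{equation}\label{eq:conj}
 \zeta=\alpha m-p\quad\Longrightarrow\quad \bar\zeta=\zeta-d_\alpha m .
\end{equation}
The numbers $q_j=q_j(\alpha)=(\alpha^j-\bar\alpha^j)/d_\alpha$ are the Fibonacci and the Pell numbers, respectively. They are the denominators of the convergents of $\alpha$.

\begin{lemma}\label{lem:rot}
Let $\alpha\in\{\phi,\psi\}$.
\begin{enumerate}
\item\label{it:best} For $j\geq3$ we have $\|q_j\alpha\|=\alpha^{-j}$, and $\|m\alpha\|\geq\alpha^{1-j}$ whenever $0<|m|<q_j$.
\item\label{it:cover} If $M$ is sufficiently large, then any $M$ consecutive integers include an integer $m$ with $\|m\alpha\|\leq1.04/M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item \ref{it:best} is the best approximation property of convergents, together with $|q_j\alpha-q_{j+1}|=\alpha^{-j}$.

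For \ref{it:cover}, let $\ell(M)$ be the length of the longest arc into which $M$ consecutive multiples of $\alpha$ divide $\RR/\ZZ$. This is a nonincreasing function of $M$. By the three distance theorem \cite{AB}, for $M=q_j+q_{j-1}$ the arcs have lengths $\alpha^{-j}$ and $\alpha^{1-j}$. For $\alpha=\psi$ and $M=q_{j+1}$ they have lengths $\psi^{-j}$ and $\psi^{1-j}-\psi^{-j}$. Bounding each $M$ by the next of these special values, we find that $\limsup M\ell(M)$ is at most
\[
 \frac{\phi^3}{\sqrt5}<1.9\quad\text{for }\alpha=\phi,\qquad
 \frac{\max\{\psi^2,\psi^2-1\}}{\sqrt8}<2.07\quad\text{for }\alpha=\psi .
\]
Some multiple lies within $\ell(M)/2$ of $0$, which gives the claim.
\end{proof}

The second fact is a quantitative version of Kronecker's theorem.

\begin{lemma}\label{lem:kron}
Let $\theta_1,\dots,\theta_n$ be real algebraic numbers that are linearly independent over $\QQ$. There exists $C_0>0$ such that, for all sufficiently small $\varepsilon>0$ and all $b\in\RR^n$, every interval of length $\varepsilon^{-C_0}$ contains a point $t$ for which each $\theta_it-b_i$ is within $\varepsilon$ of $2\pi\ZZ$.
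\end{lemma}

\begin{proof}
Liouville's inequality gives $D$ such that $|k\cdot\theta|\gg|k|^{-D}$ for all nonzero $k\in\ZZ^n$. Fix a nonzero smooth function $\chi\geq0$ supported in $[-1,1]^n$, and let $\chi_\varepsilon$ be the $2\pi\ZZ^n$-periodisation of $\chi((x-b)/\varepsilon)$. Its mean is $\gg\varepsilon^n$, and its $k$-th Fourier coefficient is $O(\varepsilon^n(1+\varepsilon|k|)^{-n-D-1})$. When $\chi_\varepsilon(t\theta)$ is integrated over an interval $I$, the constant term contributes $\gg\varepsilon^n|I|$ and the other terms together contribute $O(\varepsilon^{-D})$. Thus $C_0=n+D+1$ suffices.
\end{proof}

\section{Exponential polynomials from Diophantine equations}\label{sec:con}

In this section we construct the function $F$ on which all three theorems rest. For now, its coefficients and frequencies are real algebraic numbers.

\subsection{The equation}
By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Ma}, there is a polynomial $P_0$ with integer coefficients such that the set
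\[
 \cS=\{z\in\NN\mid P_0(z,x_1,\dots,x_l)=0\text{ for some }x_1,\dots,x_l\in\ZZ\}
\]
is undecidable. Put $k=2l$ and
\[
 P(z,x_1,\dots,x_k)=P_0(z,x_1,\dots,x_l)^2+\sum_{i=1}^l(x_{l+i}-x_i^8)^2 .
\]
The eighth power of a rational number that is not an integer has denominator at least $2^8$. Hence we have the following.

\begin{lemma}\label{lem:den}
If $z\in\cS$, then $P(z,\cdot)$ has a zero in $\ZZ^k$. If $P(z,\cdot)$ has a zero in $\QQ^k$ all of whose coordinates have denominator less than $2^8$, then $z\in\cS$.
\end{lemma}

Let $\delta$ be the total degree of $P$, and define the homogeneous polynomial
\[
 H_z(X_*,X_1,\dots,X_k)=X_*^{\delta}\,P(z,X_1/X_*,\dots,X_k/X_*).
\]
Its coefficients are integers of size $O(z^\delta)$. We put
\[
 E=4\delta+19,\qquad R=E+\delta+7 .
\]

\subsection{Dials}
A \emph{dial} is a pair $(\omega,\alpha)$ with $\omega>0$ and $\alpha\in\{\phi,\psi\}$. Its \emph{frequencies} are $\omega$ and $\alpha\omega$, and its \emph{crossing} of index $m\in\ZZ$ is the time $\pi m/\omega$. We use the following dials.
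\begin{itemize}
\item For each $i\in\{*,0,1,\dots,k\}$, two \emph{data dials}, one with $\alpha=\phi$ and one with $\alpha=\psi$.
\item A \emph{control dial} $(\omega_{\mathrm c},\phi)$.
\item A \emph{marker dial} $(\omega_{\mathrm m},\phi)$, where $\omega_{\mathrm m}=0.53$.
\end{itemize}
The data dials and the control dial are called the \emph{main dials}, and we denote them by $(\omega_\nu,\alpha_\nu)$. We choose the $\omega_\nu$ in $[1,1.001]$ to be rational multiples of square roots of distinct primes greater than $5$. The frequencies of all the dials are then linearly independent over $\QQ$, and they lie in a real multiquadratic field $K$.

Let $C_0$ be given by Lemma \ref{lem:kron} for these frequencies, and fix a multiple $N$ of $6$ with
\[
 N>\max\{10^4,\,C_0(R+1)\}.
\]
All the choices made so far are permanent. The construction has two remaining parameters, $z\in\NN$ and an integer $T\geq0$. For $t\geq0$ we write
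\[
 s=s(t)=(t+T)^{1/N}.
\]
We call $t\geq0$ \emph{admissible} if $s(t)\geq\max\{s_0,z\}$, where $s_0$ is a sufficiently large integer independent of $z$ and $T$. Unless stated otherwise, estimates concern admissible times, and implied constants are independent of $z$ and $T$. On an interval of length $O(s^3)$, the function $s$ changes by a factor $1+O(s^{3-N})$.

Although $s$ is not a polynomial in $t$, we have $(s^aG)^N=(t+T)^aG^N$. Thus $(s^aG)^N$ is an exponential polynomial whenever $G$ is one and $a\geq0$ is an integer. It is nonnegative because $N$ is even.

Let $S(x)$ be one half of the Taylor polynomial of $\arcsin$ of order $R$, evaluated at $\sin2x$. This is a $\pi$-periodic trigonometric polynomial with $S(x)=x+O(|x|^R)$ as $x\to0$. For a dial $(\omega,\alpha)$ and $\gamma\in\{4.1,\,11\}$, define the \emph{reading} $Y$ and the \emph{gate} $\Gamma^\gamma$ by
\[
 Y(t)=S(\alpha\omega t)-\alpha S(\omega t),\qquad
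 \Gamma^\gamma(t)=\Big(\frac{1000\,s^3\sin\omega t}{\gamma}\Big)^N+\Big(\frac{s^3\sin\alpha\omega t}{\gamma}\Big)^N-1 .
\]

\begin{lemma}\label{lem:dial}
Let $(\omega,\alpha)$ be one of the dials and let $t$ be admissible. Write $\omega t=\pi m+u$ and $\alpha\omega t=\pi p+v$, with $m,p\in\ZZ$ and $|u|,|v|\leq\pi/2$.
\begin{enumerate}
\item\label{it:read} We have $Y(t)=\pi(\alpha m-p)+O(|u|^R+|v|^R)$.
\item\label{it:gate} If $\Gamma^\gamma(t)\leq1$, then $u,v=O(s^{-3})$ and $\pi|\alpha m-p|\leq1.003\,\gamma s^{-3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have the identity $v-\alpha u=\pi(\alpha m-p)$, which gives \ref{it:read}. Under the assumption of \ref{it:gate}, we have $1000|\sin u|\leq2^{1/N}\gamma s^{-3}$ and $|\sin v|\leq2^{1/N}\gamma s^{-3}$. The same identity now gives the claim, since $2^{1/N}(1+\alpha/1000)<1.0026$ and $s$ is large.
\end{proof}

\subsection{Tests}
Let $Y_\nu$ be the reading of the main dial $\nu$, and let $\Gamma_\nu$ be its gate with $\gamma=11$. The function
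\begin{equation}\label{eq:slot}
 h_\nu=1+(s^RY_\nu)^N\,\Gamma_\nu
\end{equation}
implements the narrow slot described in the introduction.

For the two data dials with label $i$, we denote the readings by $Y_i$ when $\alpha=\phi$ and by $Z_i$ when $\alpha=\psi$. The \emph{upper tests} are the functions
\begin{gather}
 s\sin\omega_\nu t\quad\text{and}\quad s\sin\alpha_\nu\omega_\nu t\qquad\text{for each data dial }\nu,\label{eq:U1}\\
 s^2Y_*/4,\label{eq:U2}\\
 s^E(Y_iZ_*-Z_iY_*)\quad(0\leq i\leq k),\qquad s^EH_z(Y_*,Y_1,\dots,Y_k),\label{eq:U3}
\end{gather}
and the \emph{lower tests} are
\begin{equation}\label{eq:V}
 s^2Y_*,\qquad s^2Z_*,\qquad 1000\,sY_0 .
\end{equation}
Since readings are bounded and $z\leq s$, every test is $O(s^{R-7})$. Put
\[
 \Delta=(s^{R-1}\sin\omega_{\mathrm c}t)^N+(s^{R-1}\sin\phi\omega_{\mathrm c}t)^N,
\]
and for each upper test $U$ and each lower test $V$ put
\begin{equation}\label{eq:check}
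 h_U=\Delta+1-U^N,\qquad h_V=\Delta+V^N-1 .
\end{equation}
The tests matter only when both phases of the control dial are small. Indeed, if one of $|\sin\omega_{\mathrm c}t|$ and $|\sin\phi\omega_{\mathrm c}t|$ is $\gg s^{-4}$, then $\Delta^{1/N}\gg s^{R-5}$, and therefore
\begin{equation}\label{eq:off}
 h_U(t)\geq1\quad\text{and}\quad h_V(t)\geq1\qquad\text{for all }U,V.
\end{equation}

We refer to the functions \eqref{eq:slot} and \eqref{eq:check} as the \emph{factors}, and we define
\[
 F=2\prod_h(2h)^2-1,
\]
where $h$ runs over the factors. Thus $F=-1$ wherever some factor vanishes, and $F\geq1$ wherever all factors are at least $1/2$.

\section{Zero-free intervals}\label{sec:free}

In this section we show that the factors have a common long zero-free interval exactly when $z\in\cS$. We first extract a solution from such an interval.

\begin{proposition}\label{prop:sound}
Let $t$ be admissible and let $I=[t,t+s(t)^3]$. Then $F\geq1$ at some point of $I$. If $z\notin\cS$, then also $F=-1$ at some point of $I$.
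\end{proposition}

\begin{proof}
Write $s=s(t)$. The set of points of $[t,t+1]$ at which $|\sin\omega_\nu(\cdot)|<1/s$ for some main dial has measure $O(1/s)$. At any other point of $[t,t+1]$ all $\Gamma_\nu$ are positive and \eqref{eq:off} holds, so all factors are at least $1$. This proves the first claim.

Suppose now that no factor vanishes on $I$. Then all factors are positive on $I$, and we must show that $z\in\cS$.

\smallskip\noindent\textit{Step 1: Every main dial visits its slot.}
The interval $I$ contains at least $s^3/\pi-1$ consecutive crossings of the dial $\nu$. By Lemma \ref{lem:rot}\ref{it:cover}, one of them has an index $m_\nu$ with
\[
 \pi|\alpha_\nu m_\nu-p_\nu|\leq10.3\,s^{-3}
\]
for some $p_\nu\in\ZZ$; here we use $1.04\pi^2<10.3$. At this crossing, $\Gamma_\nu\leq(10.4/11)^N-1\leq-1/2$. Since $h_\nu>0$, it follows that $Y_\nu=O(s^{-R})$ there. Lemma \ref{lem:dial}\ref{it:read} gives
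\begin{equation}\label{eq:visit}
 \alpha_\nu m_\nu-p_\nu=O(s^{-R}).
\end{equation}

\smallskip\noindent\textit{Step 2: The readings approximate algebraic integers.}
Let $t_0\in I$ be the crossing obtained in Step 1 for the control dial. By \eqref{eq:visit} we have $\Delta(t_0)\leq1/2$. The positivity of the factors \eqref{eq:check} therefore implies
\begin{equation}\label{eq:pass}
 |U(t_0)|\leq2,\qquad|V(t_0)|\geq1/2
\end{equation}
for all upper tests $U$ and lower tests $V$.

For a data dial $\nu$, let $m,p,u,v$ be as in Lemma \ref{lem:dial} at time $t_0$. The tests \eqref{eq:U1} give $u,v=O(1/s)$. Put
\[
 \zeta_\nu=\alpha_\nu(m-m_\nu)-(p-p_\nu)\in\ZZ[\alpha_\nu].
\]
We have $|m-m_\nu|\leq1.001s^3/\pi+1$. By Lemma \ref{lem:dial}\ref{it:read}, \eqref{eq:visit} and \eqref{eq:conj},
\begin{equation}\label{eq:data}
 Y_\nu(t_0)=\pi\zeta_\nu+O(s^{-R}),\qquad\zeta_\nu=O(1/s),\qquad|\bar\zeta_\nu|\leq s^3 .
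\end{equation}
Denote the elements that correspond to $Y_i$ and $Z_i$ by $\zeta_i\in\ZZ[\phi]$ and $\eta_i\in\ZZ[\psi]$. Applying \eqref{eq:pass} to \eqref{eq:U2} and \eqref{eq:V}, we obtain
\begin{equation}\label{eq:sizes}
 0<|\zeta_*|\leq3s^{-2},\qquad\eta_*\neq0,\qquad|\zeta_0|\geq\frac1{7000\,s}.
\end{equation}

\smallskip\noindent\textit{Step 3: The tested equations hold exactly.}
By \eqref{eq:U3}, \eqref{eq:pass} and \eqref{eq:data}, the algebraic integer $\zeta_i\eta_*-\eta_i\zeta_*$ is $O(s^{-E})$. Its images under the three other embeddings of $\QQ(\sqrt2,\sqrt5)$ are at most $2s^6$ in absolute value. Its norm is thus $O(s^{18-E})$, so it is zero. Consequently,
\[
 x_i:=\zeta_i/\zeta_*=\eta_i/\eta_*\in\QQ(\sqrt5)\cap\QQ(\sqrt2)=\QQ\qquad(0\leq i\leq k).
\]
Similarly, by homogeneity, $H_z(\zeta_*,\zeta_1,\dots,\zeta_k)\in\ZZ[\phi]$ is $O(s^{-E}+s^{\delta-R})=O(s^{-E})$, while its conjugate is $O(s^{4\delta})$. It is therefore zero, and $P(z,x_1,\dots,x_k)=0$.

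\smallskip\noindent\textit{Step 4: The denominators are bounded.}
Since $x_0$ is rational, we have $\bar\zeta_*=\bar\zeta_0/x_0$. Hence \eqref{eq:data} and \eqref{eq:sizes} give
\[
 0<|\zeta_*\bar\zeta_*|=\frac{\zeta_*^2\,|\bar\zeta_0|}{|\zeta_0|}\leq63000<2^{16}.
\]
Let $d$ be the denominator of $x_i$. Both $\zeta_*$ and $x_i\zeta_*$ lie in $\ZZ[\phi]$, so B\'ezout's identity shows that $\zeta_*/d\in\ZZ[\phi]$. Thus $d^2$ divides $\zeta_*\bar\zeta_*$, and $d<2^8$. Lemma \ref{lem:den} now yields $z\in\cS$.
\end{proof}

For the converse we need a scale that suits both rotations. No positive power of $\phi$ is a power of $\psi$, so $3\log\phi/\log\psi$ is irrational. We can therefore choose pairs $(j,j')$ tending to infinity, with $j\equiv1\pmod3$, such that $q_{j'}(\psi)/q_j(\phi)\to1$. The congruence ensures that $q_j(\phi)$ is odd. Let $\cR$ be the set of the corresponding numbers $r$ defined by $q_j(\phi)=0.175\,r^3$. Then
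\begin{equation}\label{eq:scale}
 q_j(\phi)=0.175\,r^3,\qquad q_{j'}(\psi)=(0.175+o(1))\,r^3\qquad(r\to\infty,\ r\in\cR).
\end{equation}

\begin{proposition}\label{prop:complete}
Fix $z\in\cS$ and $T\geq0$. For all sufficiently large $r\in\cR$ and all $b,b'\in\RR$, there exists $t_0=(1+o(1))r^N$ such that
\[
 F(t)\geq1\qquad\text{whenever }|t-t_0|\leq0.53\,r^3,
\]
and such that $\omega_{\mathrm m}t_0-b$ and $\phi\omega_{\mathrm m}t_0-b'$ are within $r^{-R-1}$ of $2\pi\ZZ$.
\end{proposition}

\begin{proof}
Fix an integer zero $(x_1,\dots,x_k)$ of $P(z,\cdot)$. In this proof, implied constants may depend on this zero and on $z,T$. Put $x_*=1$ and $x_0=\lfloor r/1000\rfloor$. For $\alpha\in\{\phi,\psi\}$, let $w_\alpha$ be the integer power of $\alpha$ that lies in $(r^{-2}/\alpha,r^{-2}]$. To the data dial $\nu$ with label $i$ we assign $\zeta_\nu=x_iw_{\alpha_\nu}$, and to the control dial we assign $\zeta_\nu=0$. Since $w_\alpha$ is a unit, for large $r$ we have
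\[
 \zeta_\nu\in\ZZ[\alpha_\nu],\qquad|\zeta_\nu|\leq\frac1{1000\,r},\qquad|\bar\zeta_\nu|\leq\frac{\alpha_\nu r^3}{1000}.
\]
By \eqref{eq:conj} and $\alpha<d_\alpha$, we can write $\zeta_\nu=\alpha_\nu m'_\nu-p'_\nu$ with integers $m'_\nu,p'_\nu$ and $|m'_\nu|\leq r^3/1000$.

Let $\varepsilon=r^{-R-1}$. By Lemma \ref{lem:kron} there exists $t_0\in[r^N,r^N+\varepsilon^{-C_0}]$ that satisfies the conditions on the marker dial and has
\[
 \omega_\nu t_0\equiv O(\varepsilon),\qquad\alpha_\nu\omega_\nu t_0\equiv\pi\zeta_\nu+O(\varepsilon)\pmod{2\pi}
\]
for every main dial. Since $N>C_0(R+1)$, we have $t_0=(1+o(1))r^N$, and $s=(1+o(1))r$ throughout the interval $I=[t_0-0.53r^3,t_0+0.53r^3]$. We show that every factor is at least $1/2$ on $I$.

\smallskip\noindent\textit{The factors $h_\nu$.}
The integers $m,p$ that Lemma \ref{lem:dial} attaches to the dial $\nu$ at time $t_0$ satisfy
\begin{equation}\label{eq:prescribed}
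 \alpha_\nu m-p=\zeta_\nu+O(\varepsilon).
\end{equation}
Hence $m_\nu=m-m'_\nu$ satisfies $\|m_\nu\alpha_\nu\|=O(\varepsilon)$. If $n\neq m_\nu$ is the index of a crossing at distance at most $1$ from $I$, then
\[
 0<|n-m_\nu|\leq\Big(\frac{1.001\cdot0.53}{\pi}+0.001\Big)r^3+O(1)\leq0.171\,r^3 .
\]
By \eqref{eq:scale} and Lemma \ref{lem:rot}\ref{it:best},
\begin{equation}\label{eq:miss}
 \pi\|n\alpha_\nu\|\geq\Big(\frac{\pi\alpha_\nu}{0.175\,d_{\alpha_\nu}}-o(1)\Big)r^{-3}>12\,r^{-3}.
\end{equation}
Now let $t\in I$. If $\Gamma_\nu(t)\geq0$, then $h_\nu(t)\geq1$. Otherwise, Lemma \ref{lem:dial}\ref{it:gate} and \eqref{eq:miss} show that $t$ lies within $O(r^{-3})$ of the crossing of index $m_\nu$. Lemma \ref{lem:dial}\ref{it:read} then gives $Y_\nu(t)=O(\varepsilon)$. Since $\Gamma_\nu\geq-1$, we get $h_\nu(t)\geq1-o(1)$.

\smallskip\noindent\textit{The factors $h_U$ and $h_V$.}
Suppose first that $t\in I$ and $|t-t_0|\geq r^{-4}$. If the gate of the control dial is nonnegative at $t$, then one of its two sines is $\gg r^{-3}$ in absolute value. If the gate is negative, then $t$ is within $O(r^{-3})$ of the crossing just discussed. For the control dial that crossing is $t_0+O(\varepsilon)$, so $|\sin\omega_{\mathrm c}t|\gg r^{-4}$. In both cases \eqref{eq:off} applies.

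Suppose next that $|t-t_0|<r^{-4}$. By \eqref{eq:prescribed} and Lemma \ref{lem:dial}\ref{it:read},
\[
 Y_i(t)=\pi x_iw_\phi+O(r^{-R}),\qquad Z_i(t)=\pi x_iw_\psi+O(r^{-R}).
\]
The tests \eqref{eq:U1} are at most $\pi/1000+o(1)$ in absolute value, the test \eqref{eq:U2} is at most $\pi/4+o(1)$ in absolute value, and the tests \eqref{eq:U3} are $O(r^{E-R})$. Each lower test is at least $\pi/\psi-o(1)>1.2$. Hence $h_U(t),h_V(t)\geq1/2$.
\end{proof}

\section{Marking an interval}\label{sec:mark}

The length $s^3$ does not appear in Theorems \ref{thm:A} and \ref{thm:B}, so the system has to measure it. In this section we use the marker dial for that purpose. Let $g$ be its gate with $\gamma=4.1$, and put
\[
 g_1=g+1-\cos\omega_{\mathrm m}t,\qquad g_2=g+1+\cos\omega_{\mathrm m}t .
\]
By Lemma \ref{lem:dial}\ref{it:gate}, an admissible time $t$ with $g(t)\leq1$ is within $O(s^{-3})$ of a crossing of the marker dial. We denote the index of that crossing by $m(t)$.

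\begin{lemma}\label{lem:mark}
Let $t_1\leq t_2$ be admissible times with $g(t_1),g(t_2)\leq1$.
\begin{enumerate}
\item\label{it:far} If $m(t_1)\neq m(t_2)$, then $t_2>t_1+s(t_1)^3$.
\item\label{it:convex} If $m(t_1)=m(t_2)$, then $g''>1$ at every point of $[t_1,t_2]$ where $g\geq-1/2$.
\item\label{it:parity} If $g_1(t_1)\leq1/2$ and $g_2(t_2)\leq1/2$, then $m(t_1)\neq m(t_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $s=s(t_1)$. Suppose that \ref{it:far} fails, and put $n=m(t_2)-m(t_1)$. Then $0<n\leq0.53s^3/\pi+1$. By Lemma \ref{lem:dial}\ref{it:gate}, there is $p\in\ZZ$ such that $\zeta=n\phi-p$ satisfies $\pi|\zeta|\leq2\cdot1.003\cdot4.1\,s^{-3}$. By \eqref{eq:conj},
\[
 |\zeta\bar\zeta|\leq\frac{2\cdot1.003\cdot4.1\cdot0.53\sqrt5}{\pi^2}+O(s^{-3})<0.99 .
\]
This is impossible for a nonzero algebraic integer.

For \ref{it:convex}, write $g=G_1^N+G_2^N-1$ as in the definition of the gate. On $[t_1,t_2]$ both sines are $O(s^{-3})$, so $G_i=O(1)$, $|G_i'|\gg s^3$ and $G_i''=O(1)$. Therefore
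\[
 g''=N\sum_{i=1}^2G_i^{N-2}\big((N-1)(G_i')^2+G_iG_i''\big)\gg s^6\big(G_1^{N-2}+G_2^{N-2}\big).
\]
Where $g\geq-1/2$, the last bracket is bounded below by a positive constant.

For \ref{it:parity}, recall that $g\geq-1$ and $\cos\omega_{\mathrm m}t_i=(-1)^{m(t_i)}+O(s^{-6})$. The assumptions force $m(t_1)$ to be even and $m(t_2)$ to be odd.
\end{proof}

\begin{proposition}\label{prop:marked}
Fix $z\in\cS$ and $T\geq0$. There exist arbitrarily large $t_1$, and $t_2>t_1+s(t_1)^3$, such that $g_1(t_1)\leq-1/2$, $g_2(t_2)\leq-1/2$, and $F\geq1$ on $[t_1,t_2]$.
\end{proposition}

\begin{proof}
Let $r\in\cR$ be large and let $q=q_j(\phi)=0.175r^3$, an odd integer. Let $p$ be the integer nearest to $q\phi$, and put $\lambda=q\phi-p$. By Lemma \ref{lem:rot}\ref{it:best},
\[
 \frac{\pi|\lambda|}2=\Big(\frac{\pi}{2\sqrt5\cdot0.175}+o(1)\Big)r^{-3}<4.02\,r^{-3}.
\]
Put $\ell=\pi q/(2\omega_{\mathrm m})$, so that $0.51r^3<\ell<0.52r^3$. Apply Proposition \ref{prop:complete} with $b=\omega_{\mathrm m}\ell$ and $b'=\phi\omega_{\mathrm m}\ell-\pi\lambda/2$, and let $t_1=t_0-\ell$ and $t_2=t_0+\ell$. Then $F\geq1$ on $[t_1,t_2]$, and $t_2-t_1>s(t_1)^3$.

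Up to errors $O(r^{-R-1})$, the numbers $\omega_{\mathrm m}t_1$ and $\omega_{\mathrm m}t_2$ are congruent to $0$ and $\pi$ modulo $2\pi$. Up to the same errors, $\phi\omega_{\mathrm m}t_1$ and $\phi\omega_{\mathrm m}t_2$ are congruent to $-\pi\lambda/2$ and $\pi\lambda/2$ modulo $\pi$. It follows that $g_i(t_i)\leq(4.03/4.1)^N-1+o(1)\leq-1/2$ for $i=1,2$.
\end{proof}

\section{Rational coefficients}\label{sec:rat}

In this section we prove the three theorems. The functions $F,g,g_1,g_2$ are polynomials in $t$ and in functions $\sin\theta t$, $\cos\theta t$, with coefficients and frequencies in the totally real Galois field $K$. We replace each of them by a weighted trace in which one conjugate dominates.

\begin{lemma}\label{lem:trace}
There exists $\kappa>0$ with the following property. Given $z$ and $T$, one can compute for each $f\in\{F,g,g_1,g_2\}$ a rational exponential polynomial $f^\sharp$ such that $\hat f=\kappa^{-T}e^{-\kappa t}f^\sharp$ satisfies
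\[
 |\hat f-f|\leq1/4,\qquad|\hat f''-f''|\leq1/4
\]
at all admissible times. The functions $f^\sharp$ solve an equation \eqref{eq:ode} with rational coefficients that does not depend on $z$ and $T$.
\end{lemma}

\begin{proof}
Since $K$ is dense in $K\otimes\RR$, we can fix $\kappa\in K$ with $\kappa\geq2+2|\sigma(\kappa)|$ for all nontrivial $\sigma\in\operatorname{Gal}(K/\QQ)$. Let $f^\sigma$ be obtained by applying $\sigma$ to the coefficients and frequencies of $f$, and put
\[
 f^\sharp(t)=\sum_{\sigma}\sigma(\kappa)^Te^{\sigma(\kappa)t}f^\sigma(t).
\]
The Taylor coefficients of $f^\sharp$ are the traces of those of $\kappa^Te^{\kappa t}f(t)$, so they are rational and computable.

The frequencies of $f$ lie in a finite set $\Theta\subset K$, and its degree in $t$ is less than some $D$, where $\Theta$ and $D$ do not depend on $z$ and $T$. Hence $f^\sharp$ is annihilated by
\[
 \prod_{\theta\in\Theta}\prod_\sigma\Big(\big(\tfrac{d}{dt}-\sigma(\kappa)\big)^2+\sigma(\theta)^2\Big)^D,
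\]
an operator with rational coefficients.

Finally, $f^\sigma$ is a fixed polynomial in $z$, $t+T$, and bounded trigonometric functions. At admissible times, it and its first two derivatives are therefore $O(s^C)$ for a constant $C$. For $\sigma\neq1$ we have $|\sigma(\kappa)/\kappa|^Te^{(\sigma(\kappa)-\kappa)t}\leq2^{-(t+T)}$. Both errors are thus $O(s^C2^{-s^N})$, which is at most $1/4$ when $s_0$ is large enough.
\end{proof}

Note that $f^\sharp$ and $\hat f$ have the same sign everywhere. We now fix $s_0$, and for $z\in\NN$ we put $T_z=\max\{s_0,z\}^N$. If $T=T_z$, then every $t\geq0$ is admissible.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Consider the equation in Lemma \ref{lem:trace}. Its solutions with rational initial values form a finite-dimensional vector space over $\QQ$ that is closed under differentiation. A basis of this space forms a vector $x(t)=e^{tA}x_0$ with $A$ and $x_0$ rational. Given $z$, take $T=T_z$ and compute rational vectors $c_1,c_2,c_3$ with
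\[
 c_1\cdot x=-g_1^\sharp,\qquad c_2\cdot x=F^\sharp,\qquad c_3\cdot x=-g_2^\sharp .
\]

If $z\in\cS$, then \eqref{eq:until} holds for the times given by Proposition \ref{prop:marked}. Conversely, suppose that $t_1,t_2$ satisfy \eqref{eq:until}. Then $g(t_i)\leq g_i(t_i)\leq1/4$ for $i=1,2$, so $t_2>t_1+s(t_1)^3$ by Lemma \ref{lem:mark}\ref{it:far} and \ref{it:parity}. Moreover, $F\geq-1/4$ on $[t_1,t_2]$. Proposition \ref{prop:sound} shows that $z\in\cS$. Since $\cS$ is undecidable, this proves the first assertion.

For the second, we use the standard method of embedding a linear system into a Markov chain; see \cite{AAOW} for its discrete-time counterpart. Let $J$ be the $2n\times2n$ matrix of ones, choose an integer $a>\max|A_{ij}|$, and put
\[
 Q=\frac12\begin{pmatrix}A&-A\\-A&A\end{pmatrix}+a(J-2nI).
\]
The off-diagonal entries of $Q$ are positive, and its rows and columns sum to zero. Thus $Q$ generates an irreducible Markov chain. Let $\mathbf u$ be the uniform distribution. For a small rational $\varepsilon>0$, the function
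\[
 \mu(t)=\mathbf u+\varepsilon e^{-2nat}\big(x(t),-x(t)\big)
\]
solves $\mu'=Q\mu$, and $\mu(0)$ is a rational probability vector. The sign of $(c,-c)\cdot\mu(t)$ is that of $c\cdot x(t)$, so the reduction carries over to $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Given $z$, take $T=T_z$ and put
\[
 G=g^\sharp,\qquad f=F^\sharp\cdot\big(G^3+(G')^2\big).
\]
These are nonzero rational exponential polynomials. They solve a fixed equation, since their exponents and degrees range over fixed finite sets. We claim that $f$ has a zero strictly between any two consecutive nonnegative zeros of $G$ if and only if $z\notin\cS$. As the zeros of $G$ are isolated, this proves the theorem.

Suppose that $z\notin\cS$, and let $t_1<t_2$ be consecutive nonnegative zeros of $G$. Assume first that $G<0$ on $(t_1,t_2)$. Then $G^3+(G')^2$ is negative at the minimum of $G$. It is positive just to the right of $t_1$, because $G^3$ vanishes at $t_1$ to a higher order than $(G')^2$. Hence $f$ has a zero in $(t_1,t_2)$.

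Assume next that $G>0$ on $(t_1,t_2)$. We have $g(t_1),g(t_2)\leq1/4$. At a point where $\hat g$ attains its maximum on $[t_1,t_2]$, we have $g\geq-1/4$ and $g''\leq1/4$. Thus $m(t_1)\neq m(t_2)$ by Lemma \ref{lem:mark}\ref{it:convex}, and $t_2>t_1+s(t_1)^3$ by Lemma \ref{lem:mark}\ref{it:far}. By Proposition \ref{prop:sound}, the function $F^\sharp$ takes both signs on $[t_1,t_2]$. It therefore vanishes in $(t_1,t_2)$.

Now suppose that $z\in\cS$, and take a long interval $[t_1,t_2]$ as in Proposition \ref{prop:marked}. The function $G$ is negative at both endpoints, and positive at the interior points where $|\sin\omega_{\mathrm m}t|=1$. So the interval contains two consecutive zeros of $G$ between which $G>0$. Between these zeros, both $F^\sharp$ and $G^3+(G')^2$ are positive, and $f$ does not vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Put $L=N/3$. Given $z$, take $T=0$, so that $s(t)^3=t^{1/L}$ and the admissible times are those with $t\geq T_z$. Let
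\[
 f(t)=(t-4T_z\cos8t)\,F^\sharp(t).
\]
This is again a rational exponential polynomial that solves a fixed equation. For $1\leq t\leq T_z$, the first factor changes sign on $[t,t+1]$, and it has no zeros beyond $4T_z$.

If $z\notin\cS$, then by Proposition \ref{prop:sound} the function $F^\sharp$ changes sign on $[t,t+t^{1/L}]$ for every $t\geq T_z$. Hence $f$ has a zero in $[t,t+t^{1/L}]$ for every $t\geq1$. If $z\in\cS$, then by Proposition \ref{prop:marked} there are arbitrarily large $t$ such that $f>0$ on $[t,t+t^{1/L}]$. Both assertions follow.
\end{proof}

\end{document}
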